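\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Not}{Notation}

\newcommand{\preview}[2]{\medbreak\noindent{\bfseries #1.\enspace}{\slshape #2\par}\medbreak}
\newcommand{\Proof}{\par\noindent{\bfseries Proof.}\enspace}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Systems of Tangle Equations are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an unknown tangle $T$ is to be closed up in finitely many
prescribed ways, and that each closure is to be a prescribed link.  We
prove that no algorithm decides whether such a $T$ exists.  This is so
even when the closing tangles have no crossings and every prescribed
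link is the unknot.

The proof is a reduction from Hilbert's tenth problem.  Determinants
lead from tangles to integers, and $\Delta$-moves lead back.  The same
construction shows that every recursively enumerable set of odd
positive integers is the set of values which the determinant of one
closure can take when certain other closures are unknotted.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A sphere which meets a link transversely in $2n$ points divides it into
two {\em $2n$-tangles} $T$ and $S$.  As in Krebes \cite{krebes} we write
the link as $T\# S$, and we call it the {\em closure} of $T$ by $S$.
This paper asks which links can be closures of one and the same tangle.
That is, given tangles $S_1,\dots,S_k$ and links $L_1,\dots,L_k$, we ask
whether the {\em system of tangle equations}
$$T\# S_1=L_1,\quad\dots,\quad T\# S_k=L_k$$
has a solution $T$.  Equality of links means ambient isotopy.

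Krebes found a necessary condition when $n=2$: the greatest common
divisor of the determinants of the two crossingless closures of $T$
divides the determinant of every closure.  He showed that those two
determinants may be prescribed at will, and he asked what happens with
more endpoints.  His condition was explained homologically by Ruberman
\cite{ruberman}, and was extended to all $n$ and to polynomial
invariants in \cite{ksw,psw}; see \cite{ns,taylor} for recent work on
his questions.  Systems of tangle equations have also been studied since
Ernst and Sumners \cite{es} as a model of the action of enzymes on DNA,
including systems with more than two strings \cite{dlv}.  Many
particular systems have been solved, but as Sikora points out
\cite{sikora}, no general condition for the existence of a solution has
been found.

We show that there is no effective condition of any kind.

\preview{Theorem \ref{Thm:main} (Version 1)}{There is no algorithm
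which, given $n$ and crossingless $2n$-tangles $S_1,\dots,S_k$, decides
whether there is a tangle $T$ such that every $T\# S_i$ is the unknot.}

The input here is only a list of non-crossing matchings of $2n$ points
on a circle.  By contrast, one can decide whether a knot is trivial
\cite{haken}, and whether a given $3$-manifold can be completed to the
$3$-sphere \cite{mstw}.

Our second theorem says how the determinant of one closure can depend on
the other closures.  A small case will illustrate the question.  A
$6$-tangle has five crossingless closures, and we will see in
Section~\ref{sec:determinant} that if a certain four of them are
unknots, then the fifth has determinant $0$ or $2$.  With more
endpoints, such restrictions become as complicated as they possibly
could be.

\preview{Theorem \ref{Thm:re} (paraphrase)}{Let $R$ be any recursively
enumerable set of odd positive integers.  There are crossingless tangles
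$S_0,\dots,S_k$ such that $R$ is the set of determinants of $T\# S_0$, as
$T$ ranges over the tangles for which $T\# S_1,\dots,T\# S_k$ are
unknots.}

Undecidability persists when $n$, $k$ and all the $S_i$ are fixed and
only one of the links $L_i$ varies (Corollary~\ref{Cor:fixed}).  It also
persists for a single equation, if the unknown may appear in it several
times (Corollary~\ref{Cor:single}).

The proofs have an algebraic half and a geometric half.  The algebraic
half rests on a consequence of the Goeritz formula, which for $n=2$
recovers Krebes's fraction up to sign.

\preview{Proposition \ref{Prop:form} (paraphrase)}{If capping off
adjacent endpoints of $T$ in pairs gives a knot of determinant $1$, then
the determinants of all the crossingless closures of $T$ are, up to
sign, the determinants of the restrictions of one integral symmetric
form to certain sublattices.}

Asking for closures to be unknotted therefore imposes polynomial
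equations on the entries of a matrix.  In Sections~\ref{sec:tables}
to~\ref{sec:crossings} we choose the closures so that these equations
encode a given Diophantine equation, and in Section~\ref{sec:condition}
we check that they do.

The difficulty lies in the converse.  An integer solution may be
enormous, and a tangle built from it in the obvious way has closures of
determinant $1$ which there is no reason to think are unknotted.  Each
of these must be untied without disturbing the rest, and the system must
be written down before the solution is known.
Proposition~\ref{Prop:detour} achieves this.  It supplies each
troublesome closure with a bounded number of bands of its own, on which
any number of $\Delta$-moves can be performed.  These bands are
constrained only by equations which involve at most two of them.  Such
equations control all of their linking numbers, but cannot see a
$\Delta$-move among three of them.

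The facts we use about $\Delta$-moves are due to Matveev \cite{matveev},
Murakami and Nakanishi \cite{mn}, and Naik and Stanford \cite{naik}.
The idea of placing a local move on edges which only one cycle of a
graph has in common comes from work on prescribing the knots in a
spatial graph; see Kinoshita \cite{kinoshita}, Yasuhara \cite{yasuhara},
and Taniyama and Yasuhara \cite{ty}.  From logic we need only the
theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}.

\section{Tangles and Closures}
\label{sec:tangles}

Everything is piecewise linear.  Write $S^3$ as the union of two balls
$B$ and $B'$, and fix a projection sphere which meets each of them in a
disc.  The disc in $B'$ is called $E$, and its boundary is the {\em
equator}.  Choose $2n$ points on the equator.  They cut it into $2n$
arcs, which we shade alternately.  The $n$ shaded arcs will be called
{\em vertices}, and the set of vertices is denoted $V$.  A {\em tangle
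on $V$} is a compact $1$-manifold, properly embedded in one of the two
balls, whose boundary is the chosen set of points.  Closed components
are allowed.  The unknown $T$ always lies in $B$ and the closing tangle
$S$ in $B'$, and $T\# S$ is their union.

\begin{Def}
A partition $\pi$ of $V$ is {\em non-crossing} if $E$ contains disjoint
discs, one for each block, each meeting the equator in exactly the
vertices of its block.  Let $E_\pi$ be the union of these discs.  The
frontier of $E_\pi$ in $E$ is a tangle $S_\pi$, and tangles of this form
are called {\em crossingless}.
\end{Def}

We describe a partition by listing its blocks of more than one element.
Thus $S_\emptyset$ consists of one small cap at each vertex.  A {\em
chord} is a pair of vertices.  A list of chords stands for the finest
partition in which each of them lies in a block.

A {\em twisted} tangle is obtained from some $S_\pi$ by choosing some
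vertices (possibly none), and giving the two strands at each of them one
half twist, positive or negative.  We fix the signs so that an unknotted
annulus whose core has self-linking number $k$ has $2k$ half twists.

A {\em band} attached to a tangle or link is an embedded rectangle which
meets it in two opposite sides.  {\em Surgery} along the band replaces
these sides by the other two.  The first lemma lets the closing tangle
decide which surgeries are performed.

\begin{Lem}
Let $b_1,\dots,b_m$ be disjoint bands in the interior of $B$, attached
to a tangle $T$ on $V$.  Enlarge $V$ by placing $m$ pairs of adjacent
new vertices in one unshaded arc.  There is a tangle $T'$ on the
enlarged set with the following property.  If $S$ is a twisted tangle on
$V$, and $S'$ is obtained from it by adding the $i$th pair as a block
for each $i$ in a set $I$, then $T'\# S'$ is the result of surgery on
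$T\# S$ along the bands $b_i$, $i\in I$.  A half twist at a vertex of the
$i$th pair puts a half twist in $b_i$.
\label{Lem:bands}
\end{Lem}

\Proof Join the middle of each band to the site of its pair of vertices
by an arc in $B$.  The arcs are to be disjoint from each other and from
$T$, and to meet the bands only at their initial points.  Drag each band
along its arc until a short piece of it lies flat in $E$, joining the
two new vertices.  Now perform all the surgeries, and let $T'$ be the
part of the result in $B$.  If the $i$th pair is a block, the closing
tangle restores the missing piece of $b_i$.  If it is not, the closing
tangle caps the two halves of $b_i$, and they can be retracted.  This
proves Lemma~\ref{Lem:bands}.

\section{Determinants of Closures}
\label{sec:determinant}

\begin{Not}
The determinant of a link $L$ is written $\det L$.  Let $e_v$, $v\in V$,
be the standard basis of $\Z^V$, and let $\Lambda$ be the sublattice of
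vectors whose coordinates sum to zero.  The {\em vector} of a chord
$\{v,w\}$ is $\pm(e_v-e_w)$.  Let $\Lambda_\pi\subset\Lambda$ be spanned
by the vectors of the chords which lie in blocks of $\pi$.
\end{Not}

\begin{Prop}
If $\det(T\# S_\emptyset)=1$, there is a symmetric bilinear form
$Q\colon\Lambda\times\Lambda\to\Z$ such that
$$\det(T\# S_\pi)=\bigl|\det (Q|\Lambda_\pi)\bigr|$$
for every non-crossing partition $\pi$.
\label{Prop:form}
\end{Prop}

\Proof Using Reidemeister moves, choose a connected diagram of $T$.  No
region of it meets the equator in more than one arc.  Shade the regions
in checkerboard fashion, so that the vertices lie in (distinct) shaded
regions.  Let $W$ be the lattice of integer-valued functions on the
shaded regions, modulo constants.  It carries the Goeritz form
$$\Gamma(f,g)=\sum \eta\,\bigl(f(u)-f(u')\bigr)\bigl(g(u)-g(u')\bigr).$$
The sum is over the crossings; $u$ and $u'$ are the shaded regions at a
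crossing, and $\eta=\pm1$ is its Goeritz sign.

The diagram of $T\# S_\pi$ is connected and has the same crossings.  Its
shaded regions are those of $T$, except that the regions at the vertices
of each block have merged.  The determinant of a link is the absolute
value of the determinant of the Goeritz form of any connected diagram
\cite[Chapter 9]{lickorish}.  Hence
$\det(T\# S_\pi)=|\det(\Gamma|W_\pi)|$, where $W_\pi\subset W$ consists of
the functions which are constant on each block.

In particular $\Gamma$ is unimodular, so its inverse is an integral form
on the dual lattice $W^*$.  Evaluation at the vertices makes $\Lambda$ a
sublattice of $W^*$; let $Q$ be the restriction of $\Gamma^{-1}$ to it.
Now $W_\pi$ is a direct summand of $W$ whose annihilator is
$\Lambda_\pi$.  Extend a basis of $W_\pi$ to a basis of $W$.  Then
$\det(\Gamma|W_\pi)$ and $\det(Q|\Lambda_\pi)$ are complementary
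principal minors of a unimodular matrix and of its inverse.  They agree
up to sign by Jacobi's identity, and Proposition~\ref{Prop:form}
follows.

\medskip
We write $Q(x)$ for $Q(x,x)$, and call $x$ a {\em unit} if $Q(x)=\pm1$.

\begin{Lem}
Let $Q$ be an integral symmetric form.

i) Two units whose Gram determinant is $\pm1$ are orthogonal.

ii) Suppose that $Q$ is unimodular on $C\oplus D\oplus M$, that $D$ and
$M$ have equal rank, and that $D$ is orthogonal to $C\oplus D$.  Then
$Q$ is unimodular on $C$.
\label{Lem:algebra}
\end{Lem}

\Proof In part i) we have $\pm1-Q(x,y)^2=\pm1$, and $2$ is not a square.
In part ii) let $N$ be the square matrix pairing $D$ with $M$.
Expanding along the rows and then the columns belonging to $D$ shows
that the whole determinant is $\pm(\det N)^2\det(Q|C)$.  This proves
Lemma~\ref{Lem:algebra}.

\medskip
For example let $V=\{0,1,2\}$, and suppose that the partitions
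$\emptyset$, $\{0,1\}$, $\{0,2\}$ and $\{0,1,2\}$ give unknots.  Then
$e_1-e_0$ and $e_2-e_0$ are orthogonal units.  So $Q(e_1-e_2)$ is $0$ or
$\pm2$, as was claimed in the introduction.

\section{Surfaces and $\Delta$-moves}
\label{sec:surfaces}

The {\em Seifert form} of an oriented surface $G\subset S^3$ is the form
$\theta(x,y)=\mathrm{lk}(x,y^+)$ on $H_1(G)$, where $y^+$ is pushed off
to the positive side.  The form $\theta-\theta^T$ is the intersection
form of $G$, up to a sign convention.

A {\em $\Delta$-move} takes place in a ball containing three arcs which
cross in a triangle, each passing over the next.  It passes one arc
across the crossing of the other two, keeping the over- and
undercrossings.  We apply it to three flat strips in place of three
arcs; this is the doubled-delta move of \cite{naik}.  Two features of the
move will matter.  First, if any one of the three strips is erased, the
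move can be undone by an isotopy within the ball.  Second, the ball is a
regular neighbourhood of the three strips together with a tripod joining
them, and so may be taken as thin as we please.

\begin{Lem}[Naik and Stanford]
Two embeddings of an oriented disc with bands which have the same
Seifert form are related by ambient isotopies and $\Delta$-moves on the
bands.
\label{Lem:delta}
\end{Lem}

\Proof This is the argument for Theorem A of \cite{naik}.  Move the disc
of each embedding to the same position in a small ball.  Outside the
ball the cores of the bands form a framed string link, whose linking
numbers and framings are determined by the Seifert form.  Two string
links with the same pairwise linking numbers are related by
$\Delta$-moves \cite[Theorem C]{naik}.  These moves preserve framings, so
once the cores agree the bands agree too.  This proves
Lemma~\ref{Lem:delta}.

\medskip
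The next lemma is the classical reduction of a singular Seifert matrix
\cite{trotter}.

\begin{Lem}
If the Seifert form of a disc with $2g$ bands satisfies
$\det(\theta-t\theta^T)=\pm t^g$, then the surface has an embedding with
the same Seifert form whose boundary is the unknot.
\label{Lem:unknot}
\end{Lem}

\Proof The form $\omega=\theta-\theta^T$ is unimodular, so the surface
has genus $g$ and connected boundary.  Between two such surfaces every
isomorphism of intersection forms is induced by an
orientation-preserving homeomorphism \cite[Chapter 6]{fm}.  It is
therefore enough to find some Seifert surface for the unknot whose form
is isomorphic to $\theta$.  We use induction on $g$, starting with the
disc.

If $g>0$ then $\det\theta=0$, so there is a primitive $x$ with
$\theta(x,\cdot)=0$.  Choose $y$ with $\omega(x,y)=1$, and let $H$ be the
$\omega$-orthogonal complement of $x$ and $y$.  Then $\theta(y,x)=-1$,
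while $\theta(z,x)=0$ and $\theta(y,z)=\theta(z,y)$ for $z\in H$.
Expanding the determinant along the row and the column of $x$ shows that
$\theta|H$ satisfies the hypothesis with $g-1$ in place of $g$.  Take a
Seifert surface for the unknot with form $\theta|H$.  Attach a band for
$y$, with adjacent feet and with the required framing and linking
numbers.  Then attach a small flat band for $x$ which straddles one foot
of the first band, passing over or under it so that $\theta(x,y)=0$.
The Seifert form is now $\theta$.  Adding the small band has the same
effect on the boundary as cutting through the foot which it straddles.
The boundary is thus still the unknot, and Lemma~\ref{Lem:unknot} is
proved.

\begin{Def}
A {\em star} on $V$ is a disc $F\subset B$ made up of a central disc $O$
and one strip, or {\em leg}, from $O$ to each vertex.  It meets
$\partial B$ only in the vertices, and we require $F\cup E$ to be an
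oriented surface.  Removing the interiors of the vertices from
$\partial F$ leaves a tangle $T(F)$.  Put $F_\pi=F\cup E_\pi$.
\end{Def}

Thus $\partial F_\pi=T(F)\# S_\pi$.  We regard $F_\pi$ as a disc with
bands.  The disc consists of $O$, $E_\pi$ and one chosen leg for each
block, and the bands are the remaining legs.  We identify $e_v-e_w$ with
the curve which leaves $O$ by the leg $v$ and returns by the leg $w$.
Then $H_1(F\cup E)=\Lambda$ and $H_1(F_\pi)=\Lambda_\pi$.

\begin{Prop}
Let $F$ be a star and let $\pi_1,\dots,\pi_h$ be non-crossing
partitions.  Let $b_j$ be the rank of $\Lambda_{\pi_j}$, and let $G_j$ be
any embedding of $F_{\pi_j}$ with the same Seifert form as the given
one.  Then there are disjoint bands attached to $T(F)$ in the interior
of $B$, namely $3b_j$ ``detours'' and $3b_j$ ``cuts'' for each $j$, with
the following properties.

i) Surgery on $T(F)\# S_{\pi_j}$ along all the detours and cuts of index
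$j$ gives $\partial G_j$.  This remains true if $S_{\pi_j}$ is twisted at
vertices whose legs are bands, and the corresponding bands of $G_j$ are
given the same half twists.

ii) Surgery along any one or two detours, each given a half twist, does
not change the link type of any closure of $T(F)$.
\label{Prop:detour}
\end{Prop}

\Proof For each $j$, choose three sites on each band of $F_{\pi_j}$, all
the sites being disjoint.  At each site attach a small flat arch to one
edge of the leg, with both feet on that edge.  This is a detour.  The
corresponding cut is a short piece of the leg between the two feet,
regarded as a band joining the two edges of the leg.  Let $\Sigma$ be the
union of $F\cup E$ with all the detours.  Let $\Sigma_j\subset\Sigma$ be
obtained from $F_{\pi_j}$ by adding the detours of index $j$ and deleting
the cuts of index $j$.  The link in i) is $\partial\Sigma_j$.  At present
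$\Sigma_j$ is isotopic to $F_{\pi_j}$, each band having been diverted
through three detours.

By Lemma~\ref{Lem:delta}, a sequence of $\Delta$-moves on its bands
turns $\Sigma_j$ into a surface isotopic to $G_j$.  We claim that each of
these moves can be made in a ball in the interior of $B$ which meets
$\Sigma$ only in three strips, lying in three {\em different} detours of
index $j$.

Indeed, each band of $\Sigma_j$ runs through three detours and contains
at most three of the strips of the move.  So an ambient isotopy which
slides each band along itself carries the strips into the middles of
different detours, without changing their order along any band.  Next
consider the tripod.  It may meet $\Sigma\setminus\Sigma_j$, in finitely
many points.  A component of $\Sigma\setminus\Sigma_j$ is a cut of index
$j$, a detour of another index, or a component of
$E\setminus E_{\pi_j}$, and in each case it contains an arc of
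$\partial\Sigma$.  Each point of intersection can therefore be slid to
the edge of $\Sigma$ and off, by an isotopy of the tripod which does not
cross $\Sigma_j$.  The tripod now misses $E$, so it can be pushed out of
$B'$.  A thin neighbourhood of the strips and the tripod is the ball we
want.  None of these adjustments changes the isotopy class of the
surface which the move produces from $\Sigma_j$.  This proves the claim.

Perform the moves in this manner for $j=1,\dots,h$ in turn.  They leave
$F$ unchanged, and the moves for one index do not touch $\Sigma_j$ for
any other index $j$.  In the end each $\Sigma_j$ is isotopic to $G_j$, as
a disc with bands.  Since a half twist may be slid along its band, this
gives i).

For ii), keep at most two detours and erase the others.  Every move
then loses at least one of its strips, and can be undone within its
ball.  So the detours which we kept can be returned to their original
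positions by an isotopy of $B$ fixing $F$ and $\partial B$.  Surgery
along a small arch with one half twist is a Reidemeister move of type I.
This completes the proof of Proposition~\ref{Prop:detour}.

\section{Tables}
\label{sec:tables}

In this section we put Diophantine equations into a shape suited to
stars.

\begin{Def}
A {\em table} is a finite linearly ordered set with least element $0$,
whose other elements are divided into {\em rows} and {\em columns},
together with a list of constraints.  A {\em cell} is a pair $(r,c)$ of a
row and a column.  Its {\em type} is {\em odd} if $c<r$ and {\em even} if
$r<c$.  There is an integer unknown $Z_{rc}$ for each cell, and we put
$Z_{0c}=Z_{r0}=0$.  The constraints are of four kinds.
\begin{itemize}
\item {\em Zero constraints}: $Z_{rc}=0$, where $(r,c)$ is even.
\item Exactly one {\em sign constraint}: $Z_{r_+c_*}=1$ and
$Z_{r_-c_*}=-1$, for two distinct odd cells in one column $c_*$.
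\item {\em Rectangle constraints}: $Z_{rc}-Z_{rc'}-Z_{r'c}+Z_{r'c'}=0$.
Here $r,r'$ are distinct rows and $c,c'$ are distinct columns, except
that one of the four may be $0$.  The pairs $\{r,r'\}$ and $\{c,c'\}$
must not be interlaced in the order.
\item {\em Minor constraints}: $\det A=\pm1$, where $c<r<c'<r'$ are
non-zero and
$$A=\begin{pmatrix}Z_{rc}&Z_{rc'}\\ Z_{r'c}&Z_{r'c'}\end{pmatrix}.$$
\end{itemize}
A solution of the constraints is {\em good} if the parity of each
$Z_{rc}$ is the type of its cell, and if for each minor constraint the
matrix $J^{-1}A$ is unipotent, where
$J=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
\end{Def}

\begin{Lem}
From a polynomial $f\in\Z[z_1,\dots,z_l]$ one can compute a table, with a
distinguished even cell $(r_*,c_*)$ in the column $c_*$, such that

i) every solution has $Z_{r_*c_*}=2z_1$ for some integer zero
$(z_1,\dots,z_l)$ of $f$;

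ii) for every integer zero of $f$ there is a good solution with
$Z_{r_*c_*}=2z_1$.
\label{Lem:table}
\end{Lem}

\Proof We use the same letter for a cell and for its unknown.  Inserting
new rows and columns does not affect the existing types or constraints.
By doing so we can impose two further kinds of condition.

The first is an equation $w=w'$ between cells $(r,c)$ and $(r',c')$ of
the same type.  Insert a row $\rho$, last in the order if the type is
odd, and directly after $0$ if it is even.  Then
$$Z_{rc}=Z_{\rho c},\qquad Z_{\rho c}=Z_{\rho c'},\qquad
Z_{\rho c'}=Z_{r'c'}$$
are rectangle constraints, each with $0$ as one of its four elements.
(The middle one is omitted if $c=c'$.)

The second is an equation $w_1-w_2=w_3-w_4$, where $w_1,w_2$ have the
same type and $w_3,w_4$ have the same type.  Insert two columns and two
rows, putting each row before both columns or after both.  We can do
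this so that the four cells where they meet have the types of
$w_1,\dots,w_4$.  Equate them to $w_1,\dots,w_4$ and impose their
rectangle constraint.

In both cases the auxiliary cells copy cells of their own type, so they
present no obstacle to goodness.  Cells which occur in no constraint can
be filled with $0$ or $1$ according to type.

By introducing more variables, rewrite $f=0$ as a system of equations of
the forms
$$z=1,\qquad z+z'=z'',\qquad z^2=z'.$$
Products are available because $2zz'+z^2+z'^2=(z+z')^2$.  Begin the table
with an even cell $o$ and odd cells $u_+,u_-$, and with zero and sign
constraints saying that $o=0$ and $u_\pm=\pm1$.  For each variable $z$ add
two even cells $x_z$ and $y_z$.  Add also a minor constraint on new rows
and columns, with matrix
$A=\left(\begin{smallmatrix}p&q\\p'&q'\end{smallmatrix}\right)$.  Here
$q$ has even type and the other three cells have odd type.  Impose
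\begin{align*}
p-u_+&=x_z-o,& q-o&=u_--u_+,\\
p'-p&=y_z-o,& u_--q'&=x_z-o.
\end{align*}
These conditions say that
\begin{equation}
A=\begin{pmatrix}1+x_z&-2\\1+x_z+y_z&-1-x_z\end{pmatrix}
=J\begin{pmatrix}1+x_z&-2\\y_z&1-x_z\end{pmatrix},
\label{eq:square}
\end{equation}
so that $\det A=1-x_z^2+2y_z$.  Translate the equations of our three
forms into
$$x_z-o=u_+-u_-,\qquad x_{z''}-x_{z'}=x_z-o,\qquad y_z=x_{z'}$$
respectively.  Finally insert a row $r_*$ directly after $0$, and equate
$(r_*,c_*)$ to $x_{z_1}$.

Consider any solution.  Since $\det A$ is odd, every $x_z$ is even; give
the variable $z$ the value $x_z/2$.  The equations of the first two forms
then hold.  Moreover $\det A=\pm1$ shows that $y_z$ is $2z^2$ or
$2z^2-1$.  If $y_z=x_{z'}$ then $y_z$ is even, and so $z^2=z'$.  This
gives i).

Conversely, given a zero of $f$ and the resulting values of the extra
variables, put $x_z=2z$ and $y_z=2z^2$.  All the constraints hold and all
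the parities are correct.  The last matrix in (\ref{eq:square}) has trace
$2$ and determinant $1$, so it is unipotent.  This gives ii), and
Lemma~\ref{Lem:table} is proved.

\section{Definition of the System}
\label{sec:system}

Fix a table as in Lemma~\ref{Lem:table}.  We will associate to it a list
$\cS_1$ of twisted tangles.  We say that $T$ {\em solves} a list if
$T\# S$ is the unknot for every $S$ in the list.

Let $V_0$ be the set of elements of the table.  Place them around the
equator as vertices: first $0$, then the rows in increasing order, then
the columns in increasing order.  The following twisted tangles on $V_0$
will be called {\em clusters}.
\begin{itemize}
\item For each rectangle constraint, the two blocks $\{r,r'\}$ and
$\{c,c'\}$, with a positive half twist at one vertex of each.
\item For each minor constraint, the single block $\{0,r,r',c,c'\}$.
\item For the sign constraint, two clusters: one with the block
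$\{0,r_+,c_*\}$, and one with the block $\{0,r_-,c_*\}$.
\end{itemize}
For each cluster, with $\Lambda_\pi$ of rank $b$, add $6b$ pairs of
adjacent new vertices after the last column.  Call $3b$ of these pairs
the {\em detour chords} of the cluster, and the others its {\em cut
chords}.  Let $V_1$ be the enlarged set of vertices.

\begin{Def}
The {\em flat} chords are the chords $\{0,v\}$ with $v\in V_0$, the chords
joining two rows or two columns, the chords $\{r,c\}$ for which $(r,c)$
has a zero constraint, and the detour chords.
\end{Def}

The list $\cS_1$ consists of the following twisted tangles on $V_1$.
\begin{enumerate}
\item[(S1)] $S_\emptyset$.
\item[(S2)] Each flat chord with one half twist, taken with both signs
and at both ends (four tangles for each chord).
\item[(S3)] Each detour chord together with each other flat chord, with
a positive half twist at one end of each.
\item[(S4)] The chord $\{r_+,c_*\}$ with a positive half twist at $c_*$;
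and the chord $\{r_-,c_*\}$ with a negative half twist at $c_*$.
\item[(S5)] Each cluster together with all of its detour chords and cut
chords.
\end{enumerate}
We also let $S_*$ be the chord $\{r_*,c_*\}$ with a positive half twist
at $c_*$.  It is not a member of the list.

\section{Removing the Crossings}
\label{sec:crossings}

We now move the half twists into the unknown tangle.  Replace each
$v\in V_1$ by six consecutive vertices $v^0,\dots,v^5$, obtaining a set
$V_2$.  The chords $\{v^{j-1},v^j\}$ are called {\em steps}.

A twisted tangle $S$ on $V_1$ determines a crossingless tangle
$\widehat S$ on $V_2$.  In each block replace $v$ by $v^0$ if it is
untwisted, by $v^1$ if it has a positive half twist, and by $v^2$ if it
has a negative one.  In the last case add the block $\{v^0,v^1\}$ as
well.

Our final list $\cS$ consists of the tangles $\widehat S$ for
$S\in\cS_1$, and the following.
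\begin{enumerate}
\item[(S6)] Each step, and each pair of distinct steps.
\item[(S7)] For each flat chord $\{v,w\}$, with its ends in either
order, the chord $\{v^1,w^0\}$ together with any one step other than
$\{v^0,v^1\}$.
\item[(S8)] For each $v\in V_1$, the four partitions
$$\{v^0,v^3\};\quad \{v^0,v^4\},\{v^2,v^3\};\quad
\{v^0,v^5\},\{v^2,v^3,v^4\};\quad \{v^2,v^5\}.$$
\end{enumerate}
All these partitions are non-crossing, so every member of $\cS$ is
crossingless.

\begin{Lem}
For each tangle $T$ on $V_1$ there is a tangle $\widehat T$ on $V_2$ such
that $\widehat T\#\widehat S=T\# S$ for every twisted tangle $S$.  If $T$
solves $\cS_1$ then $\widehat T$ solves $\cS$.
\label{Lem:hat}
\end{Lem}

\Proof We alter the diagram of $T$ near each vertex $v$.  Place a small
flat disc against each of $v^0,\dots,v^5$.  For $j=1,\dots,5$ join the
discs at $v^{j-1}$ and $v^j$ by a short band $\beta_j$ with one half
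twist, the signs being $+,-,+,-,+$.  Run a flat strip from the old
vertex $v$ to the disc at $v^0$.  The tangle $\widehat T$ is $T$ continued
along the edges of these strips, discs and bands.

In a closure of $\widehat T$, a Reidemeister move of type I removes
$\beta_j$ if $v^{j-1}$ and $v^j$ lie in one block.  It also removes a
band which leads to a dead end.  In $\widehat T\#\widehat S$ these moves
remove all the bands at $v$, except for $\beta_1$ if $v$ is positively
twisted and $\beta_2$ if $v$ is negatively twisted.  What remains is
$T\# S$.

In the same way the closures (S6) reduce to $T\# S_\emptyset$, and the
closures (S7) reduce to closures of $T$ of type (S2).  In the four
closures (S8) the bands $\beta_j$ with $j$ in $\{1,2,3\}$, $\{1,2,4\}$,
$\{1,2,5\}$ and $\{3,4,5\}$ respectively join up into a single small
arch.  Its half twists sum to $\pm1$, so it too can be removed, and again
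we are left with $T\# S_\emptyset$.  This proves Lemma~\ref{Lem:hat}.

\section{The Solvability Condition}
\label{sec:condition}

\begin{Prop}
Let $T$ be any tangle on $V_2$ such that $\det(T\# S)=1$ for all
$S\in\cS$.  Then the table has a solution $Z$ for which
$$\det(T\#\widehat{S}_*)=|2Z_{r_*c_*}-1|.$$
\label{Prop:sound}
\end{Prop}

\Proof We refer to $\widehat S$ by the label of $S$.  By (S1),
Proposition~\ref{Prop:form} provides a form $Q$, and it is unimodular on
the lattice of every member of $\cS$.  Abbreviate $e_{v^0}$ to $e_v$, and
let $s_{v,j}=e_{v^j}-e_{v^{j-1}}$.  We call these vectors steps as well.
A {\em flat vector} is $e_v-e_w$ for a flat chord $\{v,w\}$.

{\em The steps.}  By (S6) and Lemma~\ref{Lem:algebra} i), the steps are
mutually orthogonal units.  Fix $v$ and put $q_j=Q(s_{v,j})$.  By (S8),
each of
$$q_1+q_2+q_3,\qquad q_1+q_2+q_4,\qquad q_1+q_2+q_5,\qquad q_3+q_4+q_5$$
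is $\pm1$.  If $q_1=q_2$, the first three conditions would give
$q_3=q_4=q_5$, contradicting the fourth.  So there is a sign
$\epsilon_v$ with
$$Q(s_{v,1})=\epsilon_v,\qquad Q(s_{v,2})=-\epsilon_v.$$

{\em The flat vectors.}  Let $a=e_v-e_w$ be flat.  By (S2), $a+s_{v,1}$ is
a unit.  By (S7) it is orthogonal to every step other than $s_{v,1}$, and
hence so is $a$.  Exchanging $v$ and $w$ shows that $a$ is orthogonal to
$s_{v,1}$ too.  The closure (S2) with a negative half twist at $v$ has a
lattice with basis $s_{v,1}$, $a+s_{v,2}$.  Thus both $Q(a)+\epsilon_v$
and $Q(a)-\epsilon_v$ are $\pm1$, and it follows that $Q(a)=0$.

The lattice of a closure (S3) has a basis of two units $a+s$ and
$a'+s'$, where $a,a'$ are flat and $s,s'$ are distinct steps.  These
units are orthogonal, so $Q(a,a')=0$.  We conclude that the vector of a
detour chord is orthogonal to all steps and to all flat vectors,
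including itself.

For $v\in V_0$ put $x_v=e_v-e_0$, and let $X_{rc}=Q(x_r,x_c)$.  The $x_v$
are orthogonal to the steps, and $Q(x_v)=0$.  Hence
\begin{equation}
Q(e_v-e_w)=-2Q(x_v,x_w)\qquad(v,w\in V_0).
\label{eq:chord}
\end{equation}
Applied to the flat chords, this shows that $Q$ vanishes on the span of
the $x_r$ and on the span of the $x_c$, and that $X$ satisfies the zero
constraints.

{\em The clusters.}  The lattice of a closure (S5) is
$C\oplus D\oplus M$, where $C$ comes from the cluster, $D$ from its
detour chords and $M$ from its cut chords.  The lattice $C$ lies in the
span of the $x_v$ and the steps, so $D$ is orthogonal to $C\oplus D$.  By
Lemma~\ref{Lem:algebra} ii), $Q$ is unimodular on $C$.

For a rectangle constraint, $C$ has a basis of two units $a+s$, $a'+s'$ as
before, with $a=\pm(x_r-x_{r'})$ and $a'=\pm(x_c-x_{c'})$.  So
$Q(a,a')=0$, which is the constraint for $X$.  For a minor constraint,
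$Q|C$ has matrix
$\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$, where $A$
is the corresponding submatrix of $X$.  So $\det A=\pm1$.  The two
remaining clusters show similarly that $X_{r_+c_*}$ and $X_{r_-c_*}$ are
$\pm1$.

{\em The signs.}  Let $\epsilon=\epsilon_{c_*}$.  By (S4) and
(\ref{eq:chord}), both $-2X_{r_+c_*}+\epsilon$ and
$-2X_{r_-c_*}-\epsilon$ are $\pm1$.  Therefore $X_{r_+c_*}=\epsilon$ and
$X_{r_-c_*}=-\epsilon$.  The other constraints are unaffected by an
overall change of sign, so $Z=\epsilon X$ is a solution.  Lastly
$$\det(T\#\widehat{S}_*)=|-2X_{r_*c_*}+\epsilon|=|2Z_{r_*c_*}-1|,$$
which completes the proof of Proposition~\ref{Prop:sound}.

\section{Realizability}
\label{sec:realiz}

\begin{Prop}
Let $Z$ be a good solution of the table.  There is a tangle which solves
$\cS$, and whose closure by $\widehat{S}_*$ is the
$(2,|2Z_{r_*c_*}-1|)$ torus knot or its mirror image.
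\label{Prop:complete}
\end{Prop}

\Proof By Lemma~\ref{Lem:hat} it is enough to prove the same statement
for $\cS_1$ and $S_*$.

{\em The star.}  Draw a disc $O$ above the disc $E$, and join them by
flat strips following the strands of a braid, one for each element of
$V_0$.  The strands leave $O$ in the order of the table, and reach $E$ in
their order on the equator.  Let $X_{vw}$ be the sum of the signs of the
crossings between strands $v$ and $w$, both oriented downwards.  It is
odd exactly when $v$ and $w$ exchange their order, that is, when they are
the row and column of an odd cell.  Multiplying by a standard generator
of the pure braid group, or its inverse, changes one $X_{vw}$ by $\pm2$
and leaves the others alone.  Since $Z$ is good, we may therefore choose
the braid so that $X_{rc}=Z_{rc}$ for every cell and $X_{vw}=0$ for all
other pairs.  We obtain a star $F$ on $V_0$.

For a single chord $\{v,w\}$, retract the other legs of $F_{\{v,w\}}$.
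What is left is an annulus whose core is a $2$-braid capped at the top
and at the bottom.  This core is unknotted, and it has writhe $-X_{vw}$,
since it runs along the two strands in opposite directions.  Thus
\begin{equation}
F_{\{v,w\}}\ \text{is an unknotted annulus with $-2X_{vw}$ half twists.}
\label{eq:annulus}
\end{equation}

Let $\theta$ be the Seifert form of $F\cup E$, and again put
$x_v=e_v-e_0$.  By (\ref{eq:annulus}) we have $\theta(x_v,x_v)=0$ and
$$\theta(x_v,x_w)+\theta(x_w,x_v)=X_{vw}.$$
The curves $x_v$ and $x_w$ can be made disjoint if $v$ and $w$ keep their
order.  If $(r,c)$ is an odd cell then $x_r$ and $x_c$ cross once, with a
sign which does not depend on the cell.  So $\theta$ vanishes on the span
of the $x_r$ and on the span of the $x_c$, and there is a fixed sign
$\kappa$ such that $\theta(x_r,x_c)-\theta(x_c,x_r)$ is $\kappa$ for odd
cells and $0$ for even ones.

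{\em The clusters.}  For the partition $\pi$ of each cluster we choose an
embedding $G$ of $F_\pi$ with the same Seifert form.

For a rectangle constraint, take the two bands to be the legs at the
twisted vertices.  The curves $x_r-x_{r'}$ and $x_c-x_{c'}$ are disjoint,
because the pairs $\{r,r'\}$ and $\{c,c'\}$ are interlaced neither at $O$
nor at $E$.  They have self-linking number zero, and by the constraint
they have linking number zero.  So the Seifert form vanishes, and we let
$G$ be an embedding in the plane.  After a half twist in each band its
boundary is the unknot.

For a minor constraint, the matrix of $\theta-t\theta^T$ in the basis
$x_r,x_{r'},x_c,x_{c'}$ is
$$\begin{pmatrix}0&N_+\\N_-^T&0\end{pmatrix},\qquad
N_\pm=\tfrac12\bigl((1-t)A\pm\kappa(1+t)J\bigr).$$
Since $J^{-1}A$ is unipotent, one of $N_+$ and $N_-$ has determinant $1$
and the other has determinant $t^2$.  For the two clusters of the sign
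constraint the same formula holds with $A=(\pm1)$ and $J=(1)$, and the
determinant of the whole matrix is $\pm t$.  In these cases
Lemma~\ref{Lem:unknot} provides a $G$ whose boundary is the unknot.

{\em The tangle.}  Apply Proposition~\ref{Prop:detour} to these
embeddings.  Then apply Lemma~\ref{Lem:bands}, turning the detours and
cuts into the detour chords and cut chords.  The result is a tangle $T$
on $V_1$, and we check its closures.

The closure (S1) bounds the disc $F_\emptyset$.  A flat chord in $V_0$
has $X_{vw}=0$, so by (\ref{eq:annulus}) its closures (S2) bound
unknotted bands with one half twist, and are unknots.  The same is true
of (S4), where the numbers of half twists are $-2+1$ and $2-1$.  The
remaining closures (S2), and the closures (S3), are obtained from unknots
already listed by surgery along one or two half-twisted detours.  They
are unknots by Proposition~\ref{Prop:detour} ii).  The closures (S5) are
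unknots by Proposition~\ref{Prop:detour} i) and the choice of the
embeddings $G$.  Hence $T$ solves $\cS_1$.  Finally $T\# S_*$ bounds an
unknotted band with $1-2Z_{r_*c_*}$ half twists, and
Proposition~\ref{Prop:complete} follows.

\section{Undecidability}
\label{sec:main}

The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat} states
that every recursively enumerable set of integers is the set of first
coordinates of the integer zeros of some polynomial with integer
coefficients.  In particular, no algorithm decides whether such a
polynomial has an integer zero.

\begin{Thm}\leavevmode\\
{\bf Version 1.}\quad There is no algorithm which, given $n$ and
crossingless $2n$-tangles $S_1,\dots,S_k$, decides whether there is a
tangle $T$ such that every $T\# S_i$ is the unknot.

\noindent{\bf Version 2.}\quad From a polynomial $f$ with integer
coefficients one can compute crossingless tangles $S_1,\dots,S_k$ for
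which the following are equivalent:
\begin{enumerate}
\item[a)] $f$ has an integer zero;
\item[b)] for some tangle $T$, every $T\# S_i$ is the unknot;
\item[c)] for some tangle $T$, every $T\# S_i$ has determinant $1$.
\end{enumerate}
\label{Thm:main}
\end{Thm}

\Proof Take the table of Lemma~\ref{Lem:table}, and let $S_1,\dots,S_k$
be its list $\cS$.  Then a) implies b) by Lemma~\ref{Lem:table} ii) and
Proposition~\ref{Prop:complete}.  Clearly b) implies c).  And c) implies
a) by Proposition~\ref{Prop:sound} and Lemma~\ref{Lem:table} i).  This
proves Version 2, and with it Version 1.

\begin{Rem}
By Version 2, the problem is also undecidable if the closures are only
required to be knots with trivial Alexander polynomial, or knots with
trivial Jones polynomial.  Since the unknot can be recognized, Version 1
shows that no computable function of $n$ bounds the number of crossings
in the smallest solution of a solvable system.
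\end{Rem}

\begin{Thm}
Let $R$ be a recursively enumerable set of odd positive integers.  There
are crossingless tangles $S_0,S_1,\dots,S_k$ such that
$$R=\{\det(T\# S_0)\ :\ T\# S_1,\dots,T\# S_k\text{ are unknots}\}.$$
Each $m\in R$ is attained by a tangle $T$ for which $T\# S_0$ is the
$(2,m)$ torus knot.
\label{Thm:re}
\end{Thm}

\Proof Every odd positive integer has the form $|4z-1|$ for an integer
$z$.  Choose $f$ so that the first coordinates of its integer zeros are
the $z$ with $|4z-1|\in R$.  Let $S_1,\dots,S_k$ be the list $\cS$ as
above, and let $S_0=\widehat{S}_*$.  By Proposition~\ref{Prop:sound} and
Lemma~\ref{Lem:table} i), the determinant of $T\# S_0$ lies in $R$
whenever $T$ solves $\cS$.  By Lemma~\ref{Lem:table} ii) and
Proposition~\ref{Prop:complete}, each $m\in R$ is attained by the $(2,m)$
torus knot or its mirror image.  In the latter case reflect $T$ in the
projection sphere, which fixes every $S_i$.  This proves
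Theorem~\ref{Thm:re}.

\medskip
Taking $R$ to be recursively enumerable but not recursive, we obtain:

\begin{Cor}
There are fixed crossingless tangles $S_0,\dots,S_k$ such that no
algorithm decides, given a $(2,m)$ torus knot $K$, whether there is a
tangle $T$ for which $T\# S_0=K$ and $T\# S_1,\dots,T\# S_k$ are unknots.
\label{Cor:fixed}
\end{Cor}

A {\em template} is a collection of disjoint discs in the plane, each
with $2n$ numbered points on its boundary, together with disjoint arcs
outside the discs which join these points in pairs.  Placing a copy of
the same $2n$-tangle $T$ in every disc of a template $P$ gives a link
$P(T)$.

\begin{Cor}
No algorithm decides, given a template $P$, whether there is a tangle
$T$ such that $P(T)$ is the unknot.
\label{Cor:single}
\end{Cor}

\Proof Each $S_i$ of Theorem~\ref{Thm:main}, Version 2 is a template with
one disc.  Place these side by side, and join each to the next by surgery
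along a flat band.  For the resulting template, $P(T)$ is a connected sum
of the links $T\# S_i$.  It is the unknot if they are all unknots.
Conversely, if it is the unknot then they all have determinant $1$, the
determinant being multiplicative.  So $P(T)$ is the unknot for some $T$
exactly when $f$ has an integer zero, which proves
Corollary~\ref{Cor:single}.

\section{Further Questions}
\label{sec:questions}

The number of endpoints in Corollary~\ref{Cor:fixed} is fixed, but it is
very large, and our methods say nothing about $4$-tangles.  Is
solvability decidable for systems of equations in a $4$-tangle?  If so,
for which $n$ does it first become undecidable?

We have also used many equations.  A system of two equations asks
whether two given links differ by one application of a given local move.
For instance, if $S_1$ is a row of $u$ separate crossings and $S_2$ is its
mirror image, it can ask whether a knot is unknotted by $u$ crossing
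changes.  Is solvability undecidable for two equations?  The proof above
does not adapt, since the detours are held in check by equations other
than the one which they serve.

Finally, we have no control over the topology of the solutions which
Proposition~\ref{Prop:complete} produces.  Does Theorem~\ref{Thm:main}
remain true if $T$ is required to be a trivial tangle, that is, a braid
applied to a crossingless one?

\end{document}
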